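\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\PR}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof that Balanced Small-World Networks\\ are Navigable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A distribution of shortcuts on a ring is balanced if it is
  proportional to the hitting probabilities of the greedy walks it
  produces. Sandberg and Clarke \cite{SC} proved that with independent
  balanced shortcuts on $2^k$ vertices, greedy routing takes at most
  $3k^2$ steps in expectation. Sandberg \cite{S} later lowered this to
  $2k^2$.

  We prove the bound $2k^2$ in one paragraph, without lemmas or cases,
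  from the fact that a walk leaves each dyadic interval at most once.
  Separately, we show that the same idea applies to grids of any
  dimension, and to the rewiring process behind the model when its
  rewiring probability is of order $1/k$.
\end{abstract}

\section{Introduction}

A small-world network is called navigable if short paths in it can be
found by always stepping to the neighbor nearest the destination.
Kleinberg \cite{K} showed that a grid with random shortcuts is
navigable when the shortcut lengths follow one particular power law.
Sandberg and Clarke \cite{SC} found a sufficient condition that names
no power law: the shortcut of a vertex should be distributed like the
destinations of the walks passing through it. They called such
distributions \emph{balanced}. Their main theorem says that independent
balanced shortcuts on a directed ring of $n=2^k$ vertices, $k\ge4$,
give an expected routing time of at most $3k^2$.

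\subsection{Motivation}

A balanced distribution is given only as a fixed point, so one does not
know in advance how much mass it puts on each scale. Kleinberg's
argument needs a lower bound on exactly this mass, and the earlier
proofs for balanced distributions spend their effort on getting around
the lack of one. No such bound is needed. Under balance, the time spent
at a scale is proportional to the supply of shortcuts at that scale.
The chance of leaving the scale by such a shortcut is therefore
quadratic in that time, and it cannot exceed one.

\subsection{Contribution}

\begin{enumerate}
\item We give a one-paragraph proof of the main theorem of \cite{SC},
  with the constant of \cite{S}, for rings of every size (Theorem
  \ref{th:main}). It uses only the definitions.
\item We give two further uses of the argument, neither of which is
  needed for the first result. It bounds the routing time in balanced
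  grids of any dimension (Theorem \ref{th:grid}). With some more work,
  it gives an $O(\log^2 n)$ bound for the rewiring process of \cite{SC}
  itself, with its dependencies, for a suitable rewiring probability
  (Theorem \ref{th:dep}).
\end{enumerate}

\subsection{Previous Work}

The proof in \cite[Theorem 4.3]{SC} and its refinement in
\cite[Theorem 5.2]{S} are the only earlier proofs we know of, and they
share one plan. A coupling shows that the hitting probability is
monotone. The ring is cut into intervals of nearly equal hitting mass,
and the rounding errors are estimated. If some interval is short
compared with its distance from the destination, monotonicity and a
geometric waiting time bound its mass. Otherwise the intervals grow
exponentially, and the first is too small to carry much mass. None of
these steps occurs below. The paper \cite{S} also treats a continuum
model on Poisson--Delaunay graphs.

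Dyadic phases are due to Kleinberg \cite{K}. Dietzfelbinger, Rowe,
Wegener and Woelfel \cite{DRWW}, studying a closely related walk, sort
both positions and step lengths into dyadic intervals, and bound the
time in each interval in terms of the step mass of the one below it.
What we add is to compare an interval with \emph{itself}, where balance
makes position and step length symmetric. In Section \ref{sec:dep} we
also borrow their device of following a whole interval of walks at
once, which appears earlier in \cite{ADS}.

Navigability of the rewiring process is conjectured in \cite{SC,S}, and
we know of no earlier proof for any rewiring probability. Chaintreau,
Fraigniaud and Lebhar \cite{CFL} prove navigability for a different
process, in which the shortcuts stay independent.

\section{Balanced Small Worlds}

The vertices are $0,\dots,n-1$, where $2\le n\le 2^k$. Each vertex $x$
has an edge to $x-1$ and a shortcut to $x-L_x$, both modulo $n$. We
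call $L_x\in\{1,\dots,n-1\}$ the \emph{length} of the shortcut, and put
$\dist(x,z)=(x-z)\bmod n$. The \emph{greedy walk} to $z$ leaves
$x\ne z$ by the shortcut if $L_x\le\dist(x,z)$, and by the edge to
$x-1$ otherwise.

Suppose that the lengths are independent, with common distribution
$\ell$. By symmetry we may take the destination to be $0$, so that the
walk is strictly decreasing. It starts at a uniformly chosen vertex,
independent of the shortcuts. (Whether $0$ is allowed as a start makes
no difference below.) For $x\ne0$, let $h(x)$ be the probability that
the walk visits $x$, and write $h(A)=\sum_{x\in A}h(x)$. The expected
routing time is
\[
  \tau=\sum_{x\ne0}h(x).
\]
The distribution $\ell$ is \emph{balanced} if
\begin{equation}\label{eq:bal}
  \ell(u)=h(u)/\tau\qquad\text{for all }u\ne0.
\end{equation}

\section{Analysis}

Divide the nonzero vertices into the $k$ \emph{phases}
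\[
  F_j=\{x<n : 2^j\le x<2^{j+1}\},\qquad 0\le j<k.
\]

\begin{theorem}\label{th:main}
  If $2\le n\le 2^k$ and the shortcuts are drawn independently from a
  balanced distribution, then $\tau\le 2k^2$.
\end{theorem}

\begin{proof}
  Fix $j$. For $u\le x$, both in $F_j$, let $A_{x,u}$ be the event that
  the walk visits $x$ and $L_x=u$. Whether the walk visits $x$ is
  decided by its start and the shortcuts of the vertices above $x$, so
  $\PR(A_{x,u})=h(x)\ell(u)=h(x)h(u)/\tau$. On $A_{x,u}$ the walk moves
  from $x$ to $x-u<2^j$, so $x$ is its last vertex in $F_j$. The events
  $A_{x,u}$ are therefore disjoint, and
  \[
    1\;\ge\;\frac1\tau\sum_{\substack{x,u\in F_j\\ u\le x}}h(x)h(u)
     \;\ge\;\frac{h(F_j)^2}{2\tau},
  \]
  because the summand is symmetric in $x$ and $u$. Thus
  $h(F_j)\le\sqrt{2\tau}$. Adding up the $k$ phases gives
  $\tau\le k\sqrt{2\tau}$, that is, $\tau\le2k^2$.
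\end{proof}

Taking $n=2^k$ gives both \cite[Theorem 4.3]{SC} and
\cite[Theorem 5.2]{S}.

\section{Extensions}

The proof of the main theorem is complete. This section applies the
same idea to two settings that were simulated in \cite{SC}.

\subsection{Higher Dimensions}

Let the base graph be the undirected torus $\Z_n^d$, and let $|x|$ be
the Manhattan distance from $x$ to $0$. Each vertex $x$ has a directed
shortcut to $x-L_x$, where the $L_x$ are independent nonzero vectors
with distribution $\ell$. The greedy walk moves to an out-neighbor
nearest to $0$, breaking ties uniformly at random. Define $h$, $\tau$
and balance as in \eqref{eq:bal}.

\begin{theorem}\label{th:grid}
  If $dn\le2^k$ and $\ell$ is balanced, then $\tau\le(4d)^{2d}k^2$.
\end{theorem}

\begin{proof}
  Take coordinates in $(-n/2,n/2]$. For $0\le j<k$, the shell
  $\{2^j\le|x|<2^{j+1}\}$ lies in $[-2^{j+1},2^{j+1})^d$, which splits
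  into $(4d)^d$ half-open cubes of side $2^j/d$. Let $F$ be the part of
  the shell in one cube. Any $x,u\in F$ satisfy $|x-u|<2^j$, so on
  $A_{x,u}$, defined as before, $x$ is the last vertex of the walk in
  $F$. These events are thus disjoint. Since $L_x$ has no influence on
  whether $x$ is visited, they have probabilities $h(x)h(u)/\tau$.
  Hence $h(F)^2\le\tau$, and summing over all $F$ gives
  $\tau\le(4d)^dk\sqrt\tau$.
\end{proof}

\subsection{Dependencies}\label{sec:dep}

We return to the ring. Balance was introduced in \cite{SC} as a model
for the following process, called \emph{destination sampling}.

\begin{algorithm}\label{alg}
  Fix $0<p<1$. In each round $t=1,2,\dots$:
  \begin{enumerate}
  \item Draw vertices $y_t$ and $z_t$ independently and uniformly, and
    run the greedy walk from $y_t$ to $z_t$.
  \item Each vertex of the walk other than $z_t$, independently with
    probability $p$, redirects its shortcut to $z_t$.
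  \end{enumerate}
\end{algorithm}

Here the shortcuts are dependent, and Theorem \ref{th:main} does not
apply. We can still count the occasions on which the shortcut length
and the remaining distance lie in the same phase. As before, there can
be only $O(k)$ per walk, while long walks would force many.

Fix the initial shortcuts and consider the first $T$ rounds. A walk to
$z$ makes a \emph{visit} to each of its vertices $x\ne z$, at
\emph{distance} $D=\dist(x,z)$. Let the walk carry a counter $M$, its
\emph{reach}, which starts at $n-1$. On leaving a vertex $v$, it
becomes $M-L_v$ if the shortcut is taken, and $\min(M,L_v-1)-1$ if not.
A visit to $x$ has \emph{label} $j$ if $D\in F_j$ and $2D\le M$. It is
a \emph{match} if in addition $L_x\in F_j$ when the walk arrives. Let
$N$, $\Lambda$ and $S$ be the numbers of visits, labelled visits and
matches, so that $N$ is the total length of the $T$ walks.

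\begin{lemma}\label{le:few}
  $\E\Lambda\ge(\E N-T)/2$ and $\E S\le2kT$.
\end{lemma}

\begin{proof}
  Condition on the shortcuts and the start in one round, leaving $n$
  equally likely destinations. Two of the corresponding walks that
  separate never meet again, because the one that refuses a shortcut
  ends before the head of that shortcut. So all walks visiting $x$
  arrive by the same path, with the same reach $M$. Their destinations
  are exactly $x-1,\dots,x-M$. Indeed, this holds at the start, and it
  is preserved on leaving $v$, where the walks at distance at least
  $L_v$ take the shortcut and the others step to $v-1$.

  Of these $M$ visits to $x$, exactly $\lfloor M/2\rfloor\ge(M-1)/2$
  are labelled. Summing over $x$, dividing by $n$, and summing over the
  rounds gives the first claim.

  If the destination $x-D$ gives a match at $x$ with label $j$, then
  the walk to $x-2D$ also visits $x$. It does so at a distance in
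  $F_{j+1}$, and takes a shortcut with length in $F_j$. For each $j$, a
  walk can make at most two such steps. Since $(x,D)\mapsto(x,2D)$ is
  injective, the $n$ destinations give at most $2kn$ matches in all,
  which proves the second claim.
\end{proof}

\begin{lemma}\label{le:many}
  Let $q=p(1-p)^{4k-1}$ and $W=\frac q2(\Lambda-N/4-kn)-S$. Then
  $\E W\le2T\ln n$.
\end{lemma}

\begin{proof}
  Condition on all $y_t$ and $z_t$. The remaining randomness is an
  independent coin for each vertex and round, showing heads with
  probability $p$. A visited vertex is rewired if its coin shows heads.

  We first cut the ring, so that a vertex cannot influence its own
  future visits. If $z_t\le y_t$, walk $t$ only moves downward. If
  $z_t>y_t$, it makes exactly one upward step, and lands in
  $\{z_t,\dots,n-1\}$. A \emph{record} specifies, for each round of the
  latter kind, a landing vertex in this set and a reach in
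  $\{0,\dots,n-1\}$. There are at most $n^{2T}$ records. The
  \emph{replay} of a record $r$ is the process with the same coins in
  which each walk, instead of making its upward step, is placed at the
  recorded vertex with the recorded reach. Let $N_r$, $\Lambda_r$,
  $S_r$ and $W_r$ be our quantities for the replay. In a replay, the
  rounds, distances and reaches of the visits to $x$ depend only on the
  coins of the vertices above $x$. This follows by downward induction
  on $x$, since they are determined by $r$ and by the histories of the
  shortcuts above $x$.

  Fix $r$ and $x$, and condition on the coins above $x$. Split the
  visits to $x$, in order of time, into groups of $4k$, the last
  possibly smaller. If a group $G$ has $\lambda_G$ labelled visits,
  then at least $\lambda_G-k$ of them are followed in $G$ by a visit
  with the same label. Let $I_G$ indicate that one of these is the only
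  visit in $G$ whose coin shows heads. In that case the next visit with
  the same label is a match. Under our conditioning, the $I_G$ at $x$
  are independent and $\E I_G\ge q(\lambda_G-k)$, so
  \[
    \E e^{-I_G}=1-(1-e^{-1})\,\E I_G\le e^{-q(\lambda_G-k)/2}.
  \]
  Integrating out the coins of the vertices $0,1,\dots,n-1$ in turn
  gives
  \[
    \E\exp\sum_G\Bigl(\frac q2(\lambda_G-k)-I_G\Bigr)\le1,
  \]
  where the sum is over the groups at all vertices. There are at most
  $N_r/(4k)+n$ groups, $\sum_G\lambda_G=\Lambda_r$, and
  $\sum_GI_G\le S_r$. Hence $\E e^{W_r}\le1$.

  For every outcome of the coins, the true process agrees with the
  replay of its own record, so $e^W\le\sum_re^{W_r}$. Jensen's
  inequality now gives $\E W\le\ln\E e^W\le2T\ln n$.
\end{proof}

\begin{theorem}\label{th:dep}
  Let $2\le n\le2^k$, $T\ge n$ and $q=p(1-p)^{4k-1}$. From any initial
  shortcuts, the first $T$ walks of Algorithm \ref{alg} have expected
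  average length at most $40k/q$. The same bound holds for the expected
  routing time under the stationary distribution. For $p=1/(4k)$, the
  bound is less than $450k^2$.
\end{theorem}

\begin{proof}
  By the two lemmas,
  \[
    \frac q2\Bigl(\frac{\E N}4-\frac T2-kn\Bigr)
    \le2kT+2T\ln n\le4kT.
  \]
  Thus $\E N/T\le2+4k+32k/q\le40k/q$. If the initial shortcuts are
  drawn from the stationary distribution, all rounds have the same
  expected length, which gives the second claim. For $p=1/(4k)$ we have
  $q\ge1/(4ek)$, and $160e<450$.
\end{proof}

\section{Conclusion}

Balanced shortcuts give short routes because each phase is left at most
once, and the probability of leaving it by a shortcut is at least the
square of its hitting mass divided by $2\tau$. Nothing has to be known
about the shape of the distribution.

For the rewiring process, Theorem \ref{th:dep} gives the conjectured
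$O(\log^2n)$ bound only on the directed ring, and only when $p$ is of
order $1/\log n$. We have not proved it for constant $p$, such as the
value $0.1$ simulated in \cite{SC}, or in higher dimensions, where
there is no ordering of the vertices that walks respect.

\end{document}
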